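\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\mf}{\mathfrak}
\newcommand{\ca}{\mathcal}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\newcommand{\ol}{\overline}
\newcommand{\p}{\partial}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\hol}{\operatorname{hol}}

\begin{document}
\sloppy
\title[Hitchin spaces with nondegenerate boundary]{Symplectic geometry of Hitchin spaces\\ for surfaces with nondegenerate boundary}
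\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a compact oriented surface with boundary and any split real semisimple group, we study an infinite-dimensional Hitchin space whose boundary data are nondegenerate curves of flags. It is a Hamiltonian space for the symplectic groupoid of the Drinfeld--Sokolov space of the boundary. In negative Euler characteristic it is a connected component of the ambient moduli space, and it has global Darboux coordinates. For $\SL(3,\R)$ we also prove that the groupoid acts globally on the full deformation space of projective structures with nondegenerate boundary, with no assumption on convexity or holonomy.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
The differential operators
\[ L=\p^n+a_{n-2}\p^{n-2}+\dots+a_0\]
with periodic coefficients form a Poisson manifold $\ca R_n$, the Adler--Gelfand--Dikii space. It is the case $G=\PGL(n,\R)$ of a family of spaces $\ca R_G$, defined by Drinfeld and Sokolov \cite{DS} for all split semisimple groups. A point of $\ca R_G$ is a nondegenerate quasi-periodic curve in the flag manifold $\ca B$ of $G$, up to the action of $G$. Pairs of curves related by an isomonodromic deformation form a symplectic groupoid
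\[ \ca S_G\rightrightarrows \ca R_G,\]
constructed in \cite{AM1} for $n=2$ and in \cite{K} for types $A$, $B$, $C$.

Let $\Sigma$ be a compact, connected, oriented surface with $r\ge1$ boundary circles. Alekseev and Meinrenken \cite{AM2} proved that the Teichm\"uller space of hyperbolic structures with ideal boundary is a Hamiltonian space over $\ca R_2(\p\Sigma)$, and found global Darboux coordinates on it. Khazaeipoul and Meinrenken \cite{KM} treated $n=3$. They gave a symplectic structure to the space $\mf P(\Sigma)$ of projective structures with nondegenerate boundary, modulo isotopies fixing the boundary. They obtained a Hamiltonian action of $\ca S_3(\p\Sigma)$ on the subspace $c\mf P(\Sigma)$ of convex structures with positive hyperbolic boundary holonomies, and a local action on all of $\mf P(\Sigma)$.

We extend these results to every split group, and we remove both hypotheses in the case $n=3$. Let $\ca M_G(\Sigma)$ be the space of $G$-orbits of pairs $(\rho,\gamma)$, where $\rho\colon\pi_1(\Sigma)\to G$ is a homomorphism and $\gamma\colon\p\wt\Sigma\to\ca B$ is a $\rho$-equivariant nondegenerate curve. Restriction to the boundary circles gives a map
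\[ \Psi\colon \ca M_G(\Sigma)\to\ca R_G(\p\Sigma).\]
The \emph{Hitchin space} $\mf H_G(\Sigma)\subset\ca M_G(\Sigma)$ is the subset where $\gamma$ is positive in the sense of Lusztig and Fock--Goncharov \cite{Lu,FG1}.
\bigskip

\noindent{\bf Theorem A:} For every $G$ and $\Sigma$, the Hitchin space $\mf H_G(\Sigma)$ is open and closed in $\ca M_G(\Sigma)$. It is a (weak) symplectic Fr\'echet manifold, and $\ca S_G(\p\Sigma)$ acts on it in a Hamiltonian way with moment map $\Psi$. For $G=\PGL(3,\R)$ it is the space of convex projective structures with nondegenerate boundary, with the symplectic form of \cite{KM}.
\bigskip

The symplectic form on $\ca M_G(\Sigma)$ comes from Drinfeld--Sokolov reduction, as in \cite{AM2,KM}. The new point is that positivity selects a union of components. This is an analogue, for surfaces with boundary, of the theorem of Choi and Goldman \cite{CG}.

Our second result describes this Hamiltonian space explicitly. Let $\mf a_+\subset\mf a$ be the open Weyl chamber in a split Cartan subalgebra, and $L_0\mf a$ the space of smooth loops in $\mf a$ with mean zero. We write $\delta$ for the exterior differential on moduli spaces.
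\bigskip

\noindent{\bf Theorem B:} Let $\chi(\Sigma)<0$, and put $2d=-\chi(\Sigma)\dim G-r\dim\mf a$. There is a diffeomorphism
\[ \mf H_G(\Sigma)\cong\R^{2d}\times(\mf a_+\times\mf a\times L_0\mf a)^r\]
such that, in the coordinates $p_i,q_i$ and $\lambda_j,\tau_j,\psi_j$,
\begin{equation}\label{eq:darboux}
\omega=\sum_{i=1}^d\delta p_i\wedge\delta q_i+\sum_{j=1}^r\Big(\la\delta\tau_j\wedge\delta\lambda_j\ra+\frac12\int_0^1\la\delta\psi_j\wedge\delta\psi_j'\ra\,dt\Big).
\end{equation}
The $j$-th component of $\Psi$ is the Miura transform of $\lambda_j+\psi_j'$, and the groupoid orbits are the level sets of $(p,q,\lambda)$. In particular, $\mf H_G(\Sigma)$ is a connected component of $\ca M_G(\Sigma)$.
\bigskip

Expanding the $\psi_j$ in Fourier series gives global Darboux coordinates. For $n=2$ such coordinates are due to \cite{AM2}, building on \cite{ACY}; \cite{KM} parametrizes $c\mf P(\Sigma)$ but does not put the symplectic form in Darboux form. Finite-dimensional precedents are the Darboux coordinates of \cite{CJK,SZ} on Hitchin components of type $A$, and the theorem of Bertola and Korotkin \cite{BK} that the extended Goldman form for $\SL(n)$ is log-canonical in Fock--Goncharov coordinates. Phase spaces of this kind appear in higher spin JT gravity \cite{Kr}.

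Our third result concerns projective structures that need not be convex.
\bigskip

\noindent{\bf Theorem C:} The local action of $\ca S_3(\p\Sigma)$ on the full deformation space $\mf P(\Sigma)$ is a global Hamiltonian action. Unless $\Sigma$ is a disk, every structure in $\mf P(\Sigma)$ has positive hyperbolic boundary holonomies.
\bigskip

In \cite{KM} it is stated that the local action need not be global. Theorem C shows that it is global under the boundary condition defined there, which fixes the sign of the curvature of the boundary. It does fail if the other sign is allowed (Remark \ref{rem:sign}). The geometric input, Theorem \ref{th:collar}, overlaps with Choi's decomposition of projective surfaces with convex boundary and $\chi<0$ along closed geodesics \cite{Ch}. Our proof does not use his theorem and covers all $\Sigma$. We do not construct Darboux coordinates for $\chi(\Sigma)\ge0$, or on the non-convex part of $\mf P(\Sigma)$.

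Section \ref{sec:curves} collects facts about nondegenerate curves and total positivity. Section \ref{sec:hitchin} introduces the Hitchin space, and Section \ref{sec:proj} deals with projective structures. The symplectic form is constructed in Section \ref{sec:symp}. Section \ref{sec:moment} verifies the moment map property and completes Theorems A and C. Theorem B is proved in Section \ref{sec:darboux}.

\section{Nondegenerate curves and total positivity}\label{sec:curves}
\subsection{Notation}
Throughout, $G$ is the group of real points of a split semisimple group of adjoint type. It need not be connected. Fix a nondegenerate invariant symmetric bilinear form $\la\cdot,\cdot\ra$ on $\mf g$, which is the trace form for $\PGL(n,\R)$. Fix a decomposition $\mf g=\mf n^-\oplus\mf a\oplus\mf n$, with simple roots $\alpha_i$ and Chevalley generators $e_i,f_i$, and grade $\mf g$ by the height of roots. Put $e=\sum e_i$ and $\mf b^-=\mf n^-\oplus\mf a$. The simple roots identify the split torus with $(\R^\times)^{\dim\mf a}$. We write it as $MA$, with $M$ finite and $A=\exp\mf a$. Let
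\[ x_i(t)=\exp(te_i),\quad y_i(t)=\exp(tf_i),\quad s_i=y_i(-1)x_i(1)y_i(-1).\]
Fix a reduced word $(i_1,\dots,i_m)$ for the longest Weyl group element, and put $w=s_{i_1}\cdots s_{i_m}$. Then $w^2=1$.

The flag manifold $\ca B=G/MAN^-$ has a base point $o$ and an opposite point $\infty=w\cdot o$. The stabilizer of $\infty$ is $MAN$, and the flags transverse to $\infty$ form the free orbit $N\cdot o$.

\subsection{Nondegenerate curves}
A smooth curve $\gamma\colon\R\to\ca B$ is \emph{nondegenerate} if $\gamma=h\cdot o$ for some $h\colon\R\to G$ with
\[ h^{-1}h'\in e+\mf b^-.\]
We call $h$ a \emph{frame}. It is unique up to right multiplication by a map into $N^-$. On an interval where $\gamma=u\cdot o$ with $u(t)\in N$, nondegeneracy means that $u^{-1}u'=\sum c_ie_i$ with nowhere vanishing $c_i$.

Choose a graded complement $\mf v$ to $[e,\mf n^-]$ in $\mf b^-$. By \cite{DS}, there is exactly one frame with $h^{-1}h'\in e+\mf v$, the \emph{Drinfeld--Sokolov frame}. Let $\ca D$ be the space of nondegenerate curves satisfying $\gamma(t+1)=\mu(\gamma)\gamma(t)$ for some $\mu(\gamma)\in G$. Then $\gamma\mapsto(h(0),h^{-1}h')$ identifies
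\[ \ca D\cong G\times\ca R_G,\qquad \ca R_G=e+C^\infty(S^1,\mf v).\]
For $G=\PGL(n,\R)$, these curves are the osculating flags of nondegenerate curves in $\R\mathrm P^{n-1}$, and $\ca R_G=\ca R_n$.

\begin{lemma}\label{lem:subm}
The monodromy map $\mu\colon\ca D\to G$ is a submersion.
\end{lemma}
\begin{proof}
Vary $h^{-1}h'$ by a periodic $\mf b^-$-valued function $b$, keeping $h(0)$ fixed. Then $\delta\mu\,\mu^{-1}=\int_0^1\Ad_hb\,dt$. If $\zeta_0$ is orthogonal to all these vectors, then $\zeta=\Ad_{h^{-1}}\zeta_0$ takes values in $\mf n^-$. Since $\zeta'+[h^{-1}h',\zeta]=0$, its highest nonzero homogeneous component would be annihilated by $\ad_e$. But $\ad_e$ is injective on $\mf n^-$, so $\zeta_0=0$.
\end{proof}

\subsection{Positive maps}
We use the following results of Lusztig \cite[Sections 2, 4, 5, 8]{Lu}. The map $(t_1,\dots,t_m)\mapsto x_{i_1}(t_1)\cdots x_{i_m}(t_m)$ is a diffeomorphism from $\R_{>0}^m$ onto an open semigroup $N_{>0}\subset N$, which does not depend on the reduced word. It is a connected component of the set of $u$ with $u\cdot o$ transverse to $o$. It contains $\exp(\sum c_ie_i)$ whenever all $c_i>0$. Its closure $N_{\ge0}$ satisfies $N_{\ge0}N_{>0}=N_{>0}N_{\ge0}=N_{>0}$. Finally,
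\begin{equation}\label{eq:w}
wN_{>0}\cdot o=N_{>0}^{-1}\cdot o.
\end{equation}

Write $v<v'$ if $v^{-1}v'\in N_{>0}$, and $v\le v'$ if $v^{-1}v'\in N_{\ge0}$. Let $\nu\colon N\to\R$ be the homomorphism with $\nu(x_i(t))=t$. By the parametrization, the sets $\{u\in N_{\ge0}:\nu(u)\le C\}$ are compact and shrink to $1$ as $C\to0$. Hence order intervals are compact, and bounded monotone families converge.

\begin{lemma}\label{lem:incr}
If $u^{-1}u'=\sum c_ie_i$ with all $c_i>0$, then $u$ is strictly increasing.
\end{lemma}
\begin{proof}
Conjugate $u(t)^{-1}u(t+\varepsilon)$ by the element $a\in A$ with $\alpha_i(a)=\varepsilon^{-1}$ for all $i$. As $\varepsilon\to0^+$ the result converges to $\exp(\sum c_i(t)e_i)$, locally uniformly in $t$. So $u(t)<u(t+\varepsilon)$ for small $\varepsilon$, and the order is transitive.
\end{proof}

Let $X$ be a cyclically ordered set with at least three points. Removing a point $x_0$ leaves a linearly ordered set. A \emph{normalization} of $\xi\colon X\to\ca B$ at $x_0$ is an element $k\in G$ such that
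\[ \xi(x_0)=k\cdot\infty,\qquad \xi(x)=kv_x\cdot o\quad(x\ne x_0),\]
with $x\mapsto v_x\in N$ strictly increasing. The map $\xi$ is \emph{positive} if a normalization exists. This does not depend on $x_0$, by \cite[Theorem 1.2]{FG1}. The normalizations at $x_0$ form a single coset $kNA$, which is already determined by any triple containing $x_0$. Thus positivity can be tested on finite subsets. We record four consequences.
\begin{enumerate}
\item[(P1)] Positive tuples form an open and closed subset of the space of pairwise transverse tuples.
\item[(P2)] Let $X_1,X_2$ be the two closed intervals of $X$ between $x_0$ and $x_1$. If $\xi$ is positive on $X_1$, on $X_2$, and on one quadruple $(x_0,z_1,x_1,z_2)$ with $z_i\in X_i$, then $\xi$ is positive. Indeed, a normalization of the quadruple at $x_0$ normalizes both intervals.
\item[(P3)] If $k$ is a normalization at $x_0$ with $\xi(x_1)=k\cdot o$, then $kw$ is a normalization at $x_1$. This follows from \eqref{eq:w}.
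\item[(P4)] A nondegenerate curve is positive on any interval where it is transverse to a fixed flag. Indeed, $M$ can be used to make all $c_i$ positive in Lemma \ref{lem:incr}.
\end{enumerate}

\section{The Hitchin space}\label{sec:hitchin}
\subsection{Definition}
Parametrize the boundary circles $C_1,\dots,C_r$ by $\R/\Z$, using the boundary orientation. Let $\Gamma$ be the deck group of the universal cover $\wt\Sigma$. The pairs $(\rho,\gamma)$ from the introduction form the fiber product of $\operatorname{Hom}(\Gamma,G)\cong G^{1-\chi(\Sigma)}$ and $\ca D^r$ over $G^r$. By Lemma \ref{lem:subm} this is a Fr\'echet manifold. Requiring the Drinfeld--Sokolov frame to equal $1$ at a base point gives a global slice for the $G$-action. So $\ca M_G(\Sigma)$ is a Fr\'echet manifold as well.

A hyperbolic structure with ideal boundary identifies $\wt\Sigma$ with the complement of a limit set in the closed disk. This gives $\p\wt\Sigma$ a canonical cyclic order.

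\begin{definition}
The Hitchin space $\mf H_G(\Sigma)\subset\ca M_G(\Sigma)$ consists of the classes $[\rho,\gamma]$ for which $\gamma\colon\p\wt\Sigma\to\ca B$ is positive.
\end{definition}

It is nonempty: compose the boundary values of a hyperbolic structure with the principal curve $\R\mathrm P^1\to\ca B$, $t\mapsto\exp(te)\cdot o$.

Whenever $\Sigma$ is cut into disks along finitely many disjoint arcs, we call the lifts of the closed disks to $\wt\Sigma$ \emph{tiles}.

\begin{theorem}\label{th:clopen}
$\mf H_G(\Sigma)$ is open and closed in $\ca M_G(\Sigma)$.
\end{theorem}
\begin{proof}
\emph{Openness.} By (P2) and induction on the number of tiles, $\gamma$ is positive as soon as it is positive on $(R\cup R')\cap\p\wt\Sigma$ for all equal or adjacent tiles $R,R'$. There are finitely many such pairs modulo $\Gamma$. So there is a compact set $Z\subset\p\wt\Sigma$ such that positivity on $Z$ implies positivity.

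Let $\gamma$ be positive. Cover $Z$ by finitely many open arcs, on the closure of each of which $\gamma$ is transverse to a fixed flag. For all curves near $\gamma$, the flags at distinct points of $Z$ are transverse. This follows from (P4) for two points in a common arc, and from compactness for the remaining pairs. By (P1), positivity holds on a path connected neighborhood of $(\rho,\gamma)$.

\emph{Closedness.} We use the nesting of positive intervals, as in \cite{GLW}. Let $(\rho_n,\gamma_n)\to(\rho,\gamma)$ with $\gamma_n$ positive. By (P1) it suffices to show that $\gamma(x)$ and $\gamma(y)$ are transverse for $x\ne y$. Choose a short arc $[x^-,x^+]$ around $x$ that avoids $y$. By (P4), $\gamma$ is positive on the triple $(x,x^+,x^-)$. We may therefore choose convergent normalizations of the $\gamma_n$ at $x$, for which the coordinates $v^n_{x^\pm}$ converge. Since $v^n_{x^+}<v^n_y<v^n_{x^-}$, the sequence $v^n_y$ is bounded in $N$. Hence $\gamma(y)$ is transverse to $\gamma(x)$.
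\end{proof}

\subsection{Miura curves}
\begin{lemma}\label{lem:miura}
Let $\lambda\in\mf a_+$ and $g\in N\exp\lambda$, and let $\phi\colon\R\to\mf a$ be smooth with $\phi(t+1)=\phi(t)+\lambda$. There is a unique $h=u\exp\phi$, with $u\colon\R\to N$, such that
\[ h^{-1}h'=e+\phi',\qquad h(t+1)=g\,h(t).\]
It depends smoothly on $(g,\phi)$. The curve $u$ is strictly increasing. If $g=\exp\lambda$, then $u(t)>1$ for all $t$.
\end{lemma}
\begin{proof}
The differential equation reads $u^{-1}u'=\sum e^{\alpha_i(\phi)}e_i$. So $u$ is strictly increasing, and it is determined up to left multiplication by $N$. The monodromy of $h$ lies in $N\exp\lambda$. Since $\lambda$ is regular, $N$ acts simply transitively on this set by conjugation. This gives existence, uniqueness and smoothness. If $g=\exp\lambda$, then $u(t-n)=g^{-n}u(t)g^n\to1$, whence $1\le u(t-1)<u(t)$.
\end{proof}

We call $h\cdot o$ the \emph{Miura curve} of $(g,\phi)$, and its class in $\ca R_G$ the \emph{Miura transform} of $\phi'$. For $\PGL(n,\R)$ this is the operator $(\p-\phi_1')\cdots(\p-\phi_n')$. The curve determines $\phi$. Translating it by an element of $N\exp\sigma$ gives a Miura curve with $\phi$ replaced by $\phi+\sigma$.

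Now let $\chi(\Sigma)<0$. We call the components of $\p\wt\Sigma$ \emph{lines}. They form an infinite cyclically ordered set $\ca L$.

\begin{proposition}\label{prop:ends}
A pair $(\rho,\gamma)$ is positive if and only if there is a positive $\rho$-equivariant map $\xi\colon\ca L\to\ca B$ with the following property: for each line $\ell$ and each normalization $k$ of $\xi$ at $\ell$, the curve $k^{-1}\gamma|_\ell$ is a Miura curve. In this case $\xi(\ell)$ is the attracting fixed flag of the monodromy of $\gamma|_\ell$.
\end{proposition}
\begin{proof}
Give $X=\p\wt\Sigma\sqcup\ca L$ the cyclic order in which the element $\ell$ comes directly after the points of the line $\ell$.

Suppose $\gamma$ is positive. Given finitely many lines, normalize $\gamma$ at a point of some other line. Along each of the given lines, $v_x$ is increasing and bounded above. So $\xi(\ell)=\lim_{t\to+\infty}\gamma|_\ell(t)$ exists. For $x<y$ in $X$ there are $x',y'\in\p\wt\Sigma$ with $x\le x'<y'\le y$, so that $v_x\le v_{x'}<v_{y'}\le v_y$. Hence $\gamma\sqcup\xi$ is positive on $X$.

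Translate by $G$ so that $1$ is a normalization at $\ell$. The monodromy $g$ of $\gamma|_\ell$ is then another normalization, so $g\in N\exp\lambda$ for some $\lambda\in\mf a$. We have $\gamma|_\ell=u\cdot o$ with $u$ increasing, so $u^{-1}u'=\sum c_ie_i$ with $c_i>0$. Quasi-periodicity gives $c_i(t+1)=e^{\alpha_i(\lambda)}c_i(t)$. Since $u$ is bounded below by $v_x$ for any $x$ on another line, $\nu(u)$ is bounded below. Thus $\int_{-\infty}^0c_i\,dt<\infty$, which forces $\alpha_i(\lambda)>0$. Defining $\phi$ by $\alpha_i(\phi)=\log c_i$ exhibits $\gamma|_\ell$ as a Miura curve.

For the converse we insert the lines one at a time. Suppose $\gamma\sqcup\xi$ is positive on the union $X'$ of $\ca L$ and finitely many lines, and let $\ell$ be a further line. Let $c\in\Gamma$ be the unit translation of $\ell$. Translate by $G$ so that $1$ is a normalization at $\ell$ and $g=\rho(c)=\exp\lambda$. Pick $\ell'\ne\ell$. Every $x\in X'-\{\ell\}$ precedes $c^{-n}\ell'$ for large $n$, and $v_{c^{-n}\ell'}=g^{-n}v_{\ell'}g^n\to1$. Hence $v_x\le1<u(t)$, by Lemma \ref{lem:miura}. This is positivity on $X'\cup\ell$.

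The last assertion holds because $\infty$ is the attracting fixed flag of every element of $N\exp\mf a_+$.
\end{proof}

\section{Projective structures on surfaces}\label{sec:proj}
\subsection{Convex structures}
In this section $G=\PGL(3,\R)\cong\SL(3,\R)$, and we follow the conventions of \cite{KM}. A projective structure is given by an orientation preserving developing map $\varphi\colon\wt\Sigma\to S^2$, equivariant for some $\rho$. Its boundary is nondegenerate if the boundary values satisfy $\det(\gamma,\gamma',\gamma'')>0$. The surface lies to the left of its boundary, and the inequality says that the boundary turns left. So $\Sigma$ is strictly locally convex. In particular, a geodesic can meet the boundary only at its end points, and it does so transversally.

Each nondegenerate curve in $\ca B$ consists of the points and tangent lines of a unique such curve in $S^2$, and we identify the two. This gives a map
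\[ \hol\colon\mf P(\Sigma)\to\ca M_G(\Sigma),\]
which is a local diffeomorphism by the Ehresmann--Thurston principle (cf.\ \cite[Section 4.3]{KM}). We shall use the following standard fact.
\begin{enumerate}
\item[$(*)$] If a diffeomorphism of $\Sigma$ has a $\Gamma$-equivariant lift fixing $\p\wt\Sigma$ pointwise, then it is homotopic, and hence isotopic, to the identity relative to the boundary \cite[Section 1.4]{FM}.
\end{enumerate}

\begin{proposition}\label{prop:convex}
The map $\hol$ identifies the convex structures in $\mf P(\Sigma)$ with $\mf H_G(\Sigma)$.
\end{proposition}
\begin{proof}
A tuple of flags is positive exactly when its points are the successive vertices of a convex polygon inscribed in a convex polygon formed by its lines \cite[Section 2]{FG2}. So convex structures have positive boundary values.

Conversely, let $\gamma$ be positive. Consider a finite connected union of tiles. By the same criterion, the images of its boundary arcs, joined by segments in their cyclic order, bound a convex region. The regions of two adjacent tiles lie on opposite sides of a common segment. Gluing the regions of the tiles therefore gives a convex structure with boundary values $\gamma$, depending continuously on $(\rho,\gamma)$.

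In any convex structure with these boundary values, the cutting arcs can be straightened to segments. These are disjoint, because their end points are unlinked, and they cut the developing image into the regions just described. So any two such developing maps have the same image, and they are isotopic by $(*)$.
\end{proof}

\subsection{Half-annuli}
A curve is \emph{convex} if it meets each projective line at most twice. A convex quasi-periodic curve $\gamma$, with monodromy $g$ and $\gamma(t+1)\neq\gamma(t)$, misses all $g$-invariant lines. If $g$ is positive hyperbolic, that is, has three distinct positive eigenvalues, then $\gamma$ lies in an open triangle $\Delta$ bounded by the three invariant lines. Let $s^\gamma$ be the open edge of $\Delta$ joining the limits $\gamma(\pm\infty)$. Let $\Omega^\gamma$ be the region between $\gamma$ and $s^\gamma$, including both. The quotient $\Omega^\gamma/\la g\ra$ is the \emph{half-annulus} of $\gamma$.

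\begin{theorem}\label{th:collar}
Consider any projective structure on $\Sigma$ with nondegenerate boundary. If $\Sigma$ is a disk, the structure is convex. Otherwise every boundary curve is convex with positive hyperbolic monodromy, and its half-annulus is embedded in $\Sigma$ as a collar. These collars have disjoint interiors.
\end{theorem}

The difficulty is that geodesics may be incomplete. We control this by an area estimate. Enlarge $\Sigma$ by thin collars to a compact projective surface $\Sigma^+$, and fix a Riemannian metric on $\Sigma^+$. By compactness there is $a_0>0$ such that every $x\in\wt\Sigma$ has an open neighborhood $U_x\subset\wt\Sigma^+$ with the following properties. It lies within distance $1$ of $x$, embeds in $\Sigma^+$, and develops injectively onto a small convex set. Moreover, $U_x\cap\varphi^{-1}(H)$ has area at least $a_0$ for every open hemisphere $H$ containing $\varphi(x)$.

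\begin{lemma}\label{lem:area}
Let $W\subset\wt\Sigma$ be open in $\wt\Sigma^+$.
\begin{enumerate}
\item[(a)] Let $H$ be an open hemisphere containing $\varphi(W)$, and let $x\in W$. If all frontier points of $W$ within distance $1$ of $x$ develop into $\p H$, then $W\cap U_x$ has area at least $a_0$.
\item[(b)] If $\varphi$ maps $W$ injectively onto a convex set, then it maps $\ol W$ homeomorphically onto a relatively open subset of $\ol{\varphi(W)}$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) The connected set $U_x\cap\varphi^{-1}(H)$ meets $W$ and misses its frontier, so it lies in $W$.

(b) Let $x\in\ol W$. The inverses of $\varphi|_W$ and $\varphi|_{U_x}$ agree at some point of the connected set $\varphi(W)\cap\varphi(U_x)$, and hence on all of it. So $x$ is the limit of $(\varphi|_W)^{-1}(q)$ as $q\to\varphi(x)$, and $\varphi$ maps $\ol W\cap U_x$ onto $\ol{\varphi(W)}\cap\varphi(U_x)$.
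\end{proof}

\begin{proof}[Proof of Theorem \ref{th:collar}]
A \emph{cap} is a compact disk $K\subset\wt\Sigma$ that is bounded by an arc of $\p\wt\Sigma$ and a geodesic chord, and that develops injectively onto a convex set in an open hemisphere. Short arcs bound caps. A cap is determined by its arc, and every subarc bounds a smaller cap. Every cap can be enlarged slightly, because its chord is transverse to the boundary and $\varphi$ is injective on a neighborhood of the cap.
\smallskip

{\bf Step 1:} \emph{Caps with disjoint arcs are disjoint.} A geodesic entering $K$ through the chord must end on the arc of $K$. So if $K'$ has its arc disjoint from that of $K$, then the chord of $K'$ misses $K$. Since $K$ is connected and not contained in $K'$, the two caps are disjoint.
\smallskip

{\bf Step 2:} \emph{Either $\Sigma$ is a convex disk, or every compact boundary arc bounds a cap.} Let $I$ be a compact boundary arc, and let $n$ be the number of $c\in\Gamma$ with $cI\cap I\ne\emptyset$. By Step 1, a cap with arc in $I$ covers each point of $\Sigma$ at most $n$ times. Its area is therefore at most $n\operatorname{area}(\Sigma)$. Apply Lemma \ref{lem:area}(a) to its interior, with $H$ bounded by the chord. Each interior point at distance more than $1$ from $I$ has area $a_0$ of the cap within distance $1$. Since caps are connected, all caps with arc in $I$ lie in one compact set.

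Fix a boundary parameter $t_0$. Suppose that the supremum $T$ of all $t$ such that $[t_0,t]$ bounds a cap is finite. The closure $K$ of the union of these caps is then compact. By Lemma \ref{lem:area}(b), it develops homeomorphically onto a convex set bounded by $\gamma([t_0,T])$ and a segment. This set lies in an open hemisphere, since otherwise it would be a lune or a hemisphere, with piecewise geodesic boundary. If $\gamma(T)\ne\gamma(t_0)$, then $K$ is a cap and can be enlarged, a contradiction. If $\gamma(T)=\gamma(t_0)$, then by injectivity the boundary component closes up, and $\wt\Sigma=K$ is a convex disk.
\smallskip

{\bf Step 3:} \emph{The collar.} Assume that $\Sigma$ is not a disk. Let $\ell$ be a boundary line, with stabilizer $\la c\ra$, and put $g=\rho(c)$. The union $\Omega$ of all caps along $\ell$ is open in $\wt\Sigma$. It develops injectively onto the convex hull of $\gamma(\ell)$, so $\gamma|_\ell$ is convex. The closure of this hull is bounded by $\gamma(\ell)$ and a segment $[p_-,p_+]$, where $p_\pm=\gamma(\pm\infty)$. By Step 1, $\Omega/\la c\ra$ embeds in $\Sigma$.

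The frontier $J=\ol\Omega-\Omega$ is nonempty. Otherwise $\Sigma$ would have one boundary circle and fundamental group $\Z$. By Lemma \ref{lem:area}(b), $J$ develops homeomorphically onto a relatively open subset of $[p_-,p_+]$. This subset contains no fixed point of $g$, since $c$ acts freely. So $p_-\ne p_+$, and $g$ has no fixed point strictly between them.

Since $\Omega/\la c\ra$ has finite area, Lemma \ref{lem:area}(a) shows that $\Omega$ stays at bounded distance from $\ell$. Hence $\ol\Omega/\la c\ra$ is a compact oriented surface with fundamental group $\Z$, that is, an annulus. Therefore $J$ is connected, and it develops onto the whole open segment $(p_-,p_+)$.

The sets $\Omega,\Omega'$ of distinct lines are disjoint. If their closures meet, then $J=J'$ and $\wt\Sigma=\ol\Omega\cup\ol\Omega{}'$. In that case $\Sigma$ is an annulus, and the two lines cover different circles. So in all cases $\ol\Omega/\la c\ra$ is an embedded collar, bounded by a closed geodesic in the interior of $\Sigma$.
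\smallskip

{\bf Step 4:} \emph{The monodromy.} The eigenvalues of $g$ at $p_\pm$ are positive and distinct, so the third eigenvalue is positive too. The points $\gamma(0),\gamma(1),\gamma(2)$ are not collinear, so $\gamma(0)$ is a cyclic vector for $g$. Hence $p_\pm=\lim_{n\to\pm\infty}g^n\gamma(0)$ belong to the largest and the smallest eigenvalue. If $g$ is positive hyperbolic, we are done.

Otherwise $g$ has a Jordan block of size two. In suitable affine coordinates,
\[ g=\exp\Xi,\qquad \Xi(x,y)=(\kappa x+y,\kappa y),\qquad\kappa\ne0.\]
We may assume that $\gamma$ lies in the half-plane $y>0$. Then $J$ develops onto a half-axis in $y=0$. For $v=(x,y)$ we have
\[ \det(\Xi v,\Xi^2v)=-\kappa^2y^2.\]
So all orbits $t\mapsto\exp(t\Xi)v$ with $y\ne0$, on either side of the axis, are convex curves turning in the same direction. This is the direction in which $\gamma$ turns, since one of these orbits passes through $\gamma(0),\gamma(1),\gamma(2)$ in this order.

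Near the closed geodesic, $\Sigma$ is isomorphic to an open subset of the torus $(\R^2-\{0\})/\la g\ra$. An orbit in $y<0$ close to the half-axis thus gives an embedded circle just beyond the geodesic. Cut off the collar bounded by this circle. The remaining surface again has nondegenerate boundary with monodromy $g$, so Step 3 produces a second closed geodesic. The strip between the lifts of the two geodesics develops into $y<0$, and its frontier develops into $y=0$. By Lemma \ref{lem:area}(a), the annulus between the geodesics has area at least $a_0$. Repeating the argument gives infinitely many disjoint annuli of area at least $a_0$ in $\Sigma$, which is impossible.
\end{proof}

\subsection{Deformations of the boundary}
\begin{theorem}\label{th:lift}
Let $\varphi_0$ be a $\rho$-equivariant developing map with nondegenerate boundary values $\gamma_0$. Every smooth path $\gamma_s$, $s\in[0,1]$, of $\rho$-equivariant nondegenerate curves extends to a path $\varphi_s$ of $\rho$-equivariant developing maps. The class $[\varphi_1]\in\mf P(\Sigma)$ depends only on $\varphi_0$ and $\gamma_1$.
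\end{theorem}
\begin{proof}
If $\Sigma$ is a disk, put $\wh\Sigma=S^2$. Otherwise, replace each half-annulus by the larger annulus $(\Delta\cup s^\gamma)/\la g\ra$. This gives an open projective surface $\wh\Sigma\supset\Sigma$, with ends $\Delta/\la g\ra$. Let $\wh\varphi$ be its developing map.

We claim that the $\gamma_s$ remain convex. For the disk this follows from Theorem \ref{th:clopen}. Otherwise, consider one boundary curve. The curve $\gamma_0$ and its mirror image across $s^{\gamma_0}$, under the reflection commuting with $g$, bound a convex annulus. Keep the mirror image fixed, and apply Theorem \ref{th:clopen} to the annulus. It shows that $\gamma_s$ is positive, and hence convex.

Being convex, $\gamma_s$ misses the invariant lines. So it stays in $\Delta$ and projects to an embedded circle in the end $\Delta/\la g\ra$. In both cases, isotopy extension gives embeddings $j_s\colon\Sigma\to\wh\Sigma$ that start at the inclusion and have these boundary values. We take $\varphi_s=\wh\varphi\circ\wt j_s$.

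Every path $\varphi_s$ of $\rho$-equivariant developing maps with nondegenerate boundary has this form. To see this, let $\wh\Sigma_s$ be the enlargement defined by $\varphi_s$. For $s$ near a given $s_0$, the inverse function theorem gives projective embeddings $(\Sigma,\varphi_s)\to\wh\Sigma_{s_0}$. They take the boundary into the ends, so they extend to isomorphisms $\wh\Sigma_s\cong\wh\Sigma_{s_0}$. Now cover $[0,1]$ by finitely many such intervals. (For the disk, simply take $j_s=\varphi_s$.)

Finally, let $j_s,j_s'$ be two such families with the same final boundary values $\gamma_1$. Since $\wh\varphi$ is injective on each lifted end, $\wt j_1$ and $\wt j_1'$ agree on $\p\wt\Sigma$. So they have the same image, and $j_1^{-1}j_1'$ is isotopic to the identity by $(*)$.
\end{proof}

\begin{remark}\label{rem:sign}
The sign of $\det(\gamma,\gamma',\gamma'')$ is essential. The planar annulus between two concentric circles has one boundary curve of each sign. Translate the inner circle until it lies outside the outer one. This isomonodromic deformation does not extend to developing maps: counting by winding numbers, its center would have $-1$ preimages. The non-convex disk in \cite[Section 3.5]{KM} also has a boundary of negative sign.
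\end{remark}

\section{Symplectic structure}\label{sec:symp}
We return to general $G$. Represent a tangent vector $X$ by a family of pairs $(\rho,\gamma)$, and choose equivariant frames $h\colon\p\wt\Sigma\to G$. The function $\eta_X=(\delta_Xh)h^{-1}$ satisfies
\[ \eta_X(c\,x)=\delta_X\rho(c)\,\rho(c)^{-1}+\Ad_{\rho(c)}\eta_X(x),\qquad c\in\Gamma.\]
Using a partition of unity, extend it to $\wt\Sigma$ with the same property. Then $d\eta_X$ is a closed $1$-form on $\Sigma$ with values in the flat adjoint bundle $\mf g_\rho$. Along the boundary it equals $\Ad_h\delta_X(h^{-1}h')\,dt$. Define
\begin{equation}\label{eq:omega}
\omega(X,Y)=\int_\Sigma\la d\eta_X\wedge d\eta_Y\ra.
\end{equation}
For a section $\zeta$ of $\mf g_\rho$, Stokes' theorem gives
\begin{equation}\label{eq:stokes}
\int_\Sigma\la d\zeta\wedge d\eta_Y\ra=\int_{\p\Sigma}\la\Ad_{h^{-1}}\zeta,\ \delta_Y(h^{-1}h')\ra\,dt.
\end{equation}

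\begin{theorem}\label{th:symp}
Formula \eqref{eq:omega} defines a closed $2$-form on $\ca M_G(\Sigma)$ with zero kernel.
\end{theorem}
\begin{proof}
Changing the frames or the extension adds to $\eta_X$ a section $\zeta$ whose boundary values lie in $\Ad_h\mf n^-$. Since $\delta_Y(h^{-1}h')\in\mf b^-$, the integral \eqref{eq:stokes} then vanishes. Along $G$-orbits $\eta$ is constant. So $\omega$ is well defined. Reparametrizing the boundary multiplies $h$ on the right by a fixed $A$-valued function, and does not change $\omega$.

Locally on $\ca M_G(\Sigma)$, we may identify the flat bundles with one fixed bundle, compatibly with the boundary trivializations given by the frames. Then $d\eta_X$ is the variation of the connection. So $\omega$ is a pullback of the constant Atiyah--Bott form \cite{AB}, and is closed.

The construction identifies the tangent space with the space of closed $\mf g_\rho$-valued $1$-forms having boundary values in $\Ad_h\mf b^-$, modulo the forms $d\zeta$ with $\zeta|_{\p\Sigma}\in\Ad_h\mf n^-$. Let $\alpha$ represent a vector in the kernel of $\omega$. It pairs to zero with all closed forms supported in the interior, so $\alpha=d\zeta$ by Poincar\'e duality.

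Again by duality, a $1$-form $b$ on $\p\Sigma$ extends to a closed form on $\Sigma$ if and only if $\int_{\p\Sigma}\la\zeta_0,b\ra=0$ for all parallel sections $\zeta_0$ over $\Sigma$. On forms $b$ with values in $\Ad_h\mf b^-$, the functional $\int_{\p\Sigma}\la\zeta,b\ra$ therefore vanishes on the common kernel of this finite-dimensional space of functionals. So it equals $\int_{\p\Sigma}\la\zeta_0,b\ra$ for some parallel $\zeta_0$. Then $\zeta-\zeta_0$ has boundary values in $\Ad_h\mf n^-$, and $\alpha=d(\zeta-\zeta_0)$ represents zero.
\end{proof}

\begin{remark}\label{rem:same}
In \cite[Section 4.3]{KM}, the form on $\mf P(\Sigma)$ is defined by reducing the Atiyah--Bott form at an orbit $\ca O$ on which the boundary gauge group acts freely. It is thus the restriction of the Atiyah--Bott form to connections whose boundary values lie over one point of $\ca O$. For the point used in \cite[Section 2.4]{KM}, these boundary values lie in $e+\mf b^-$, after reversing the order of the basis of $\R^3$. Hence the form of \cite{KM} is $\hol^*\omega$.
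\end{remark}

\section{Moment map property}\label{sec:moment}
Let $\ca D^{[2]}$ consist of the pairs of curves that are joined by a path of constant monodromy, and put $\ca S_G=\ca D^{[2]}/G$. By Lemma \ref{lem:subm}, $\ca D^{[2]}$ is open in the space of all pairs with equal monodromy. Reversing the parameter preserves nondegeneracy, since $-e$ is $M$-conjugate to $e$. So $\ca S_G$ is an open subset of the moduli space $\ca M_G$ of an annulus, and it inherits a symplectic form $\omega_{\ca S}$. The framed moduli space of flat connections on the annulus is the symplectic groupoid of the loop group, so this is the Drinfeld--Sokolov reduction used in \cite{AM1,K,KM}. Let $\ca S_G(\p\Sigma)$ be the product of one copy of $\ca S_G$ for each boundary circle.

This groupoid acts on $\ca M_G(\Sigma)$ along $\Psi$. An arrow $[\gamma_1,\gamma_0]$ replaces the boundary curve $\gamma_0$ by $\gamma_1$ and leaves $\rho$ unchanged. As in \cite{MW}, the action is called \emph{Hamiltonian} if its graph is Lagrangian.

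\begin{theorem}\label{th:ham}
The form $\omega_{\ca S}$ is multiplicative, and the action of $\ca S_G(\p\Sigma)$ on $\ca M_G(\Sigma)$ is Hamiltonian.
\end{theorem}
\begin{proof}
The action glues annuli to $\Sigma$, along circles where the frames and the functions $\eta$ match. The integral \eqref{eq:omega} is additive under this gluing. So on composable pairs
\[ \mathrm{act}^*\omega=\mathrm{pr}_1^*\omega_{\ca S}+\mathrm{pr}_2^*\omega,\]
and the graph is isotropic. Gluing two annuli shows that $\omega_{\ca S}$ is multiplicative.

Let $(X_1,Z,X_0)$ be orthogonal to the graph. Let $b$ be the difference between the variation of $\Psi$ along $X_0$ and that of the source map along $Z$. It is a $\mf v$-valued function on $\p\Sigma$. Consider tangent vectors to the graph that vary only the curves $\gamma_0$, at fixed monodromy. They are given by periodic functions $\zeta=h^{-1}\delta h$ with
\[ \zeta'+[h^{-1}h',\zeta]\in\mf b^-.\]
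By \eqref{eq:stokes}, we have $\int\la\zeta,b\ra\,dt=0$ for all of them. Now $\ad_e$ maps $\mf v^\perp\cap(\mf a\oplus\mf n)$ isomorphically onto $\mf n$. So the displayed condition can be solved by descending induction on the degree, with the pairing of $\zeta$ with $\mf v$ prescribed arbitrarily. Hence $b=0$.

We may therefore subtract a tangent vector of the graph and assume $Z=X_0=0$. Then $X_1=0$ by Theorem \ref{th:symp}, since the action map is a submersion.
\end{proof}

\begin{proof}[Proof of Theorem A]
The groupoid moves points along paths in $\ca M_G(\Sigma)$. By Theorem \ref{th:clopen} it preserves $\mf H_G(\Sigma)$. Now apply Theorems \ref{th:symp} and \ref{th:ham}. The last statement is Proposition \ref{prop:convex} together with Remark \ref{rem:same}.
\end{proof}

\begin{proof}[Proof of Theorem C]
The local action is defined by isomonodromic deformations of developing maps \cite[Section 3.6]{KM}. Theorem \ref{th:lift} says that for every structure, and every arrow starting at its image under $\Psi$, there is exactly one resulting structure. Concatenation of deformations shows that this is an action.

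The map $\hol$ is an equivariant local symplectomorphism. Isomonodromic paths persist under small changes of their end points, by Lemma \ref{lem:subm}, and so do their lifts through $\hol$. Hence the action is locally the lift of the action on $\ca M_G(\Sigma)$. It is therefore smooth and Hamiltonian. The statement about holonomies is part of Theorem \ref{th:collar}.
\end{proof}

\section{Darboux coordinates}\label{sec:darboux}
Assume $\chi(\Sigma)<0$. We shall identify $\mf H_G(\Sigma)$ with an open convex cone in a vector space, and show that $\omega$ has constant coefficients.

\subsection{A central extension}
We keep track of $2$-forms by a device of \v Severa \cite{Se}. Let $U$ be an open subset of a Fr\'echet space. For smooth maps $g,g'\colon U\to G$, put
\[ \sigma(g,g')=\tfrac12\la g^{-1}\delta g\wedge\delta g'\,g'^{-1}\ra\in\Omega^2(U).\]
This is a group $2$-cocycle. We consider it \emph{modulo constant $2$-forms}. It then defines a central extension of $C^\infty(U,G)$, with product
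\[ (g,\alpha)(g',\alpha')=(gg',\alpha+\alpha'+\sigma(g,g')).\]
Write $[g]=(g,0)$, so that $[g^{-1}]=[g]^{-1}$. Let $\ca P^+$ and $\ca P^-$ be the groups of maps into $NA$ and $N^-A$, respectively, whose $A$-component has a linear logarithm. Since $\mf n^\pm$ is orthogonal to $\mf a\oplus\mf n^\pm$, we have
\begin{equation}\label{eq:rule}
[gg']=[g][g']\quad\text{if $g,g'\in\ca P^+$, or $g,g'\in\ca P^-$, or one of them is constant.}
\end{equation}

\begin{lemma}\label{lem:key}
Let $b=x_{i_1}(t_1)\cdots x_{i_m}(t_m)\,a$, where $\log t_k$ and $\log a\in\mf a$ are linear functions on $U$. There are $\beta,\beta'\in\ca P^-$ with $[b]=[\beta][w][\beta']$. In particular $b=\beta w\beta'$.
\end{lemma}
\begin{proof}
We have $x_i(1)=y_i(1)s_iy_i(1)$. Also $x_i(t)=a_tx_i(1)a_t^{-1}$, where $a_t=\exp(\frac12\log t\,[e_i,f_i])$. By \eqref{eq:rule},
\[ [x_i(t)]=[a_ty_i(1)]\,[s_i]\,[y_i(1)a_t^{-1}].\]
Suppose inductively that the product of the first $k-1$ factors lifts to $[\beta_1][v][\beta_2]$, with $\beta_1,\beta_2\in\ca P^-$ and $v=s_{i_1}\cdots s_{i_{k-1}}$. Put $i=i_k$. By \eqref{eq:rule}, the product of the first $k$ factors lifts to $[\beta_1][v][\beta_3][s_i][\beta_4]$ with $\beta_3,\beta_4\in\ca P^-$.

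Write $\beta_3=y_i(f)\beta_5$, where $f$ is a function and $\beta_5$ takes values in $(N^-\cap s_iN^-s_i^{-1})A$. Then $s_i^{-1}\beta_5s_i\in\ca P^-$. Since the word is reduced, $vy_i(f)v^{-1}\in\ca P^-$ as well. By \eqref{eq:rule},
\[ [v][\beta_3][s_i]=[vy_i(f)v^{-1}]\,[vs_i]\,[s_i^{-1}\beta_5s_i].\]
This completes the induction. Finally, absorb $a$ into $\beta'$.
\end{proof}

\subsection{Coordinates}
Cut $\Sigma$ along $-3\chi(\Sigma)$ disjoint arcs into $-2\chi(\Sigma)$ hexagons, whose sides are alternately cutting arcs and boundary arcs. We first parametrize the positive equivariant maps $\xi\colon\ca L\to\ca B$, following Fock and Goncharov \cite{FG1}.

For an oriented lifted arc $\epsilon$ from $\ell_0$ to $\ell_1$, choose a normalization $k_\epsilon$ of $\xi$ at $\ell_0$ with $\xi(\ell_1)=k_\epsilon\cdot o$. The choices form an $A$-torsor. Make them equivariantly, and so that $k_{\bar\epsilon}=k_\epsilon w$ for the reversed arc, as (P3) allows. If a tile meets the lines $\ell_0,\ell_1,\ell_2$ in cyclic order, the elements
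\[ b_0=k_{01}^{-1}k_{02},\qquad b_1=k_{12}^{-1}k_{10},\qquad b_2=k_{20}^{-1}k_{21}\]
lie in $N_{>0}A$ and satisfy
\begin{equation}\label{eq:hex}
b_0=w\,b_1^{-1}\,w\,b_2^{-1}\,w.
\end{equation}

Let $T$ be the set of solutions of \eqref{eq:hex} in $(N_{>0}A)^3$. Every $b_0\in N_{>0}A$ occurs, since the triple $(\infty,o,b_0\cdot o)$ is positive. Write $b_0=\beta w\beta'$ as in Lemma \ref{lem:key}. By uniqueness in the Bruhat decomposition, the solutions with this $b_0$ are
\[ wb_1^{-1}w=\beta a,\qquad wb_2^{-1}w=(wa^{-1}w)\beta',\qquad a\in A.\]
They correspond to the choices of $k_{12}$. Take as coordinates on $T$ the logarithms of the parameters $t_k$ of $b_0$, and of the $A$-components of $b_0$ and $b_1$. Then $T$ is a vector space of dimension $m+2\dim\mf a$, and $b_0,b_1,b_2\in\ca P^+$. By Lemma \ref{lem:key} and \eqref{eq:rule},
\begin{equation}\label{eq:hexlift}
[b_0]=[w][b_1]^{-1}[w][b_2]^{-1}[w].
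\end{equation}

Let $E$ be the product of one copy of $T$ for each hexagon. A point $x\in E$ determines $(\rho,\xi,k)$ up to the action of $G$, because \eqref{eq:hex} is the cocycle condition on the cell complex formed by the hexagons. The map $\xi$ is positive on each tile. It is positive on two adjacent tiles by (P3), and hence everywhere by (P2).

Changing the $k_\epsilon$ gives an action of the vector space $F=\mf a^{-3\chi(\Sigma)}$ on $E$, by translations depending linearly on $F$. It is free, since a positive triple has trivial stabilizer in $G$. Thus the classes $[\rho,\xi]$ form the vector space $E/F$. As $\dim G=2m+\dim\mf a$, its dimension is $-\chi(\Sigma)\dim G$.

For each $C_j$, choose a line $\ell_j$ over it, with unit translation $c_j$, and an arc $\epsilon_j$ starting on $\ell_j$. The element $g_j=k_{\epsilon_j}^{-1}\rho(c_j)k_{\epsilon_j}$ is a product of inverses of the $b$'s. So $g_j\in N\exp\lambda_j$, where $\lambda_j\colon E/F\to\mf a$ is linear. Put
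\[ \wh V=\{(x,\phi_1,\dots,\phi_r):\ x\in E,\ \phi_j\in C^\infty(\R,\mf a),\ \phi_j(t+1)=\phi_j(t)+\lambda_j(x)\}.\]
On the cone $\wh V_+$ where all $\lambda_j\in\mf a_+$, define $k_{\epsilon_j}^{-1}\gamma|_{\ell_j}$ to be the Miura curve of $(g_j,\phi_j)$. Changing $k_{\epsilon_j}$ shifts $\phi_j$ by a constant, so $F$ acts on $\wh V$ by translations. Proposition \ref{prop:ends} gives a bijection
\[ \mf H_G(\Sigma)\cong V_+=\wh V_+/F\ \subset\ V=\wh V/F.\]
It is smooth in both directions, by Lemma \ref{lem:miura} and because attracting fixed flags depend smoothly on $\rho$.

\subsection{The symplectic form}
\begin{proposition}\label{prop:const}
The form $\omega$ has constant coefficients on $V_+$.
\end{proposition}
\begin{proof}
We work on $U=\wh V_+$, with one $k_\epsilon$ set equal to $1$, and use the frames $h$ from Lemma \ref{lem:miura}. Extend $\eta$ so that it is affine in a fixed parameter along each cutting arc. The contribution of a tile $R$ to \eqref{eq:omega} is
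\[ \tfrac12\oint_{\p R}\big(\la\eta_X,d\eta_Y\ra-\la\eta_Y,d\eta_X\ra\big).\]
For a side of $R$ from $p$ to $q$, put $g_{pq}=h(p)^{-1}h(q)$, so that $\eta(q)-\eta(p)=\Ad_{h(p)}(\delta g_{pq}\,g_{pq}^{-1})$. A cutting arc contributes exactly $\sigma(h(p),g_{pq})$.

On a boundary side, write $h=h(p)h^0$. Then $\eta=\eta(p)+\Ad_{h(p)}\eta^0$, with $\eta^0=\delta h^0\,(h^0)^{-1}$. The side contributes $\sigma(h(p),g_{pq})$ plus the same line integral with $\eta^0$ in place of $\eta$. Since $\eta^0\in\delta(\phi_j-\phi_j(p))+\mf n$, this second term is a constant form.

Modulo constant forms, the contribution of $R$ is therefore $\sum\sigma(h(p),g_{pq})$. This is the central element $\prod[g_{pq}]$, with the product taken over the six sides in order.

Each corner $p$ is the initial point of an oriented cutting arc $\epsilon(p)$. Put $\theta_p=k_{\epsilon(p)}^{-1}h(p)$. It lies in $\ca P^+$, because its $A$-component is given by a value of $\phi_j$ and the $A$-components of some $b$'s. On a boundary side, $g_{pq}=\theta_p^{-1}b_i^{-1}\theta_q$, and so
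\[ [g_{pq}]=[\theta_p]^{-1}[b_i]^{-1}[\theta_q].\]
On a cutting arc $\epsilon$, we have $g_{pq}=\theta_p^{-1}w\theta_q$, and so
\[ [g_{pq}]=z_\epsilon\,[\theta_p]^{-1}[w][\theta_q]\]
for a central element $z_\epsilon$. It depends only on the image of $\epsilon$ in $\Sigma$, and $z_{\bar\epsilon}=z_\epsilon^{-1}$. Each cutting arc occurs once in each direction, so the $z_\epsilon$ cancel in the sum over the hexagons. What remains for each hexagon is a conjugate of
\[ [b_0]^{-1}[w][b_1]^{-1}[w][b_2]^{-1}[w],\]
which is trivial by \eqref{eq:hexlift}.
\end{proof}

\begin{proof}[Proof of Theorem B]
Write $\phi_j(t)=\lambda_jt+\tau_j+\psi_j(t)$ with $\psi_j\in L_0\mf a$. Then $V=V_0\oplus(L_0\mf a)^r$, where $V_0=\{\psi=0\}$ has dimension $-\chi(\Sigma)\dim G+r\dim\mf a$.

Let $X$ be a tangent vector with $\delta_Xx=0$. Then $\delta_X\rho=0$, so $\eta_X$ is a section of $\mf g_\rho$. Along $\ell_j$ we have $\Ad_{h^{-1}}\eta_X\in\delta_X\phi_j+\mf n$ and $\delta_Y(h^{-1}h')=\delta_Y\phi_j'$. By \eqref{eq:stokes},
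\[ \omega(X,Y)=\sum_j\Big(\la\delta_X\tau_j,\delta_Y\lambda_j\ra+\int_0^1\la\delta_X\psi_j,\delta_Y\psi_j'\ra\,dt\Big).\]
So $V_0$ is orthogonal to $(L_0\mf a)^r$, and on the latter space $\omega$ is given by the last term of \eqref{eq:darboux}.

By Proposition \ref{prop:const} and Theorem \ref{th:symp}, and since $V_+$ is nonempty, $V_0$ is a symplectic vector space. The translations of the $\tau_j$ form an isotropic subspace $\mf a^r\subset V_0$, with Hamiltonians $\lambda_j$. Choose an isotropic subspace dual to it, and a symplectic basis of the orthogonal complement of their sum. After adding linear functions on $E$ to the $\tau_j$, we obtain linear coordinates $p,q,\lambda,\tau$ on $V_0$ in which \eqref{eq:darboux} holds. The cone $V_+$ is defined by $\lambda_j\in\mf a_+$ alone, which gives the product decomposition.

The formula for $\Psi$ holds by construction. The functions $p,q,\lambda$ are coordinates on $V_0/\mf a^r=E/F$. The groupoid fixes $\rho$, hence $\xi$, and so it preserves them. Conversely, two points with the same $(p,q,\lambda)$ are joined by the isomonodromic path that interpolates the $\phi_j$ linearly. Finally, $V_+$ is connected, so it is a component of $\ca M_G(\Sigma)$ by Theorem \ref{th:clopen}.
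\end{proof}

\end{document}
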